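# Reconstruction from short subwords: a nearly tight bound for power-free words

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-deck problem asks how large $k$ must be for a word of length $n$ to be determined by the multiplicities of its scattered subwords of length $k$. The best known bounds are $\exp(\Omega(\sqrt{\log n}))$ and $O(\sqrt n)$. We prove that if a word has no factor of the form $u^E$, then
$$k=E\cdot\exp\big(O(\sqrt{\log n\,\log\log n})\big)$$
suffices to distinguish it from every other word. We also show that the known lower bound holds for binary words without fourth powers. For every fixed $E\ge4$, the threshold for $E$-power-free words is therefore $\exp((\log n)^{1/2+o(1)})$.

## 1. Introduction

For words $w,z$ over a finite alphabet $A$, let $\binom wz$ be the number of occurrences of $z$ as a scattered subword of $w$. Two words are *$k$-binomially equivalent*, written $x\sim_k y$, if $\binom xz=\binom yz$ whenever $|z|\le k$. For words of the same length $n\ge k$, this is equivalent to having the same multiset of subwords of length $k$, called the *$k$-deck* [9].

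Let $\kappa(x)$ be the least $k\ge1$ such that $x\sim_k y$ implies $y=x$. The reconstruction problem, posed by Kalashnik [7], asks for the growth of
$$f(n)=\max\{\kappa(x):x\in\{0,1\}^*,\ |x|\le n\}.$$
Rigo, Stipulanti and Whiteland [12] give this problem as a motivation for studying binomial complexity, and propose restricting it to the factors of a given infinite word.

### Previous results

Manvel, Meyerowitz, Schwenk, Smith and Stockmeyer [9] proved a logarithmic lower bound and a linear upper bound. Scott [14] proved $f(n)=O(\sqrt{n\log n})$. The best known bounds are
$$\exp\big(c\sqrt{\log n}\big)\le f(n)\le C\sqrt n .$$
The lower bound is due to Dudík and Schulman [5]. The upper bound is due to Krasikov and Roditty [8], with the constant improved by Foster and Krasikov [6]. See [1, 10] for recent accounts.

Better upper bounds are known for highly structured classes. These include words with few ones, few runs, or polynomially placed ones [1]. It is also known that distinct factors of a Sturmian word, or of the Tribonacci word, are never $2$-binomially equivalent (see [12]).

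The general upper bounds use only the power sums of the positions of each letter. By the pigeonhole principle, that information cannot suffice for $k=o(\sqrt{n/\log n})$, even among cube-free binary words.

### New results

For an integer $E\ge2$, call a word *$E$-free* if it has no factor (contiguous subword) $u^E$ with $u$ nonempty.

**Theorem 1.** There is an absolute constant $C$ such that, for all $n\ge3$ and $E\ge2$, every $E$-free word $x$ of length at most $n$, over any finite alphabet, satisfies
$$\kappa(x)\le E\cdot\exp\big(C\sqrt{\log n\,\log\log n}\big).$$

No assumption is made on the competing word $y$, and $E$ may depend on $n$. Equivalently, if two distinct words of length $n$ have the same $k$-deck, then both contain a power of exponent at least $k/n^{o(1)}$. In particular, Theorem 1 improves the $O(\sqrt n)$ bound by a power of $n$ for every word with no power of exponent $n^{1/2-\delta}$, where $\delta>0$ is fixed.

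The bound is nearly optimal.

**Theorem 2.** For every $r\ge1$ there are distinct $4$-free binary words $x_r,y_r$ of the same length, at most $\exp(O(r^2))$, with $x_r\sim_{2^r-1}y_r$. All of them are factors of a single infinite $4$-free word.

**Corollary 3.** Fix $E\ge4$, and let $f_E(n)$ be the maximum of $\kappa(x)$ over $E$-free binary words of length at most $n$. Then
$$f_E(n)=\exp\big((\log n)^{1/2+o(1)}\big).$$

Section 7 gives consequences for binomial complexity and for randomly perturbed words. We do not improve the bound on $f(n)$ itself: Theorem 1 gives nothing new for words containing a power of exponent about $\sqrt n$ or more.

### Method

To each prime $p$ we attach a tower of finite groups $G_0,G_1,\dots$, starting from $G_0=\mathbb Z/p\mathbb Z$. A word traces a path in the Cayley graph of each group. The proof has two parts.

1. Subwords of length at most $p(\log n)^{O(J)}$ determine how often the path uses each edge at level $J$ (Section 3).
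2. For a random small prime $p$, the path of an $E$-free word is unlikely to return to its starting point. Every two levels of the tower multiply the range of lengths for which this holds by a large factor (Section 4).

If $x$ and $y$ begin with different letters, the second part shows that $x$ never uses the first edge of $y$. The first part then separates the two words.

Several ingredients are classical. Counting positions in residue classes modulo primes appears in Robson [13] and Scott [14]. The groups are those of iterated mod-$2$ homology covers. We also use Razborov's random parity checks [11], modulus-amplifying polynomials (see [2]), and heavy paths in trees [15]. The idea of passing to larger scales at a small cost in the order of the statistics was inspired by the work of Burudgunte, Valiant and Wang on trace reconstruction [4], although our argument is different. Theorem 2 adapts the template construction of [5].

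Throughout Sections 2–5, we fix $n\ge3$ and put $\Lambda=\lceil\log_2n\rceil+2$.

## 2. A tower of groups

Fix a prime $p$. We define finite groups $G_j$, with identity written $1$, and monoid homomorphisms $\pi_j:A^*\to G_j$. Start with
$$G_0=\mathbb Z/p\mathbb Z,\qquad \pi_0(w)=|w|\bmod p.$$

Suppose $G_j$ and $\pi_j$ are defined. A *$j$-edge* is an element of $G_j\times A$. Position $i$ of a word $w=w_1w_2\cdots$ *uses* the $j$-edge
$$\big(\pi_j(w_1\cdots w_{i-1}),\,w_i\big).$$
Let $c_e(w)$ be the number of positions of $w$ that use the edge $e$.

The group $G_j$ acts on $j$-edges by $h\cdot(g,a)=(hg,a)$, and hence acts on $\mathbb F_2^{G_j\times A}$. Put
$$G_{j+1}=\mathbb F_2^{G_j\times A}\rtimes G_j,\qquad (\phi,g)(\phi',g')=(\phi+g\cdot\phi',\,gg'),$$
and
$$\pi_{j+1}(w)=\big((c_e(w)\bmod2)_{e\in G_j\times A},\ \pi_j(w)\big).$$
The edges used by $ww'$ are those used by $w$, followed by those used by $w'$ translated by $\pi_j(w)$. So $\pi_{j+1}$ is a homomorphism.

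A *$j$-loop* is a nonempty word $\ell$ with $\pi_j(\ell)=1$. Every $(j+1)$-loop is a $j$-loop, and every loop has length divisible by $p$.

**Lemma 4.** Let $u,v$ be nonempty words.

**(a)** In a $(j+1)$-loop, every position uses the same $j$-edge as some other position.

**(b)** If $u$ and $v$ have different first letters and $\pi_{j+1}(u)=\pi_{j+1}(v)$, then some prefix of $u$ or of $v$ is a $j$-loop.

**(c)** If $uv$ is a $(j+1)$-loop, then some prefix of $u$ or some suffix of $v$ is a $j$-loop.

*Proof.* (a) Every $j$-edge is used an even number of times.

(b) Let $a$ be the first letter of $u$. If there is no such prefix, then $u$ uses the $j$-edge $(1,a)$ exactly once and $v$ never uses it. Hence $\pi_{j+1}(u)\ne\pi_{j+1}(v)$.

(c) Applying (a) to position $1$ gives a factorization $uv=\ell\ell'$ into nonempty words with $\pi_j(\ell)=1$. Then also $\pi_j(\ell')=1$. Either $\ell$ is a prefix of $u$, or $\ell'$ is a suffix of $v$. ∎

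## 3. Subword counts determine edge counts

This section applies to arbitrary words.

**Proposition 5.** Let $J\ge1$ and $k\ge p(2\Lambda)^{2J+3}$. If $|x|,|y|\le n$ and $x\sim_k y$, then $c_e(x)=c_e(y)$ for every $J$-edge $e$.

Say that a function on words has *degree at most $d$* if it is an integer linear combination of the functions $w\mapsto\binom wz$ with $|z|\le d$. Such a function takes equal values on $d$-binomially equivalent words. Constants have degree $0$, and the length has degree at most $1$. We use three facts.

**Products.** Degrees add under multiplication. Indeed, the union of an occurrence of $z$ and an occurrence of $z'$ is an occurrence of some word $z''$ of length at most $|z|+|z'|$. The number of pairs with a given union depends only on $z,z',z''$.

**Sums over prefixes.** If $F$ has degree at most $d$ and $a$ is a letter, then
$$(S_aF)(w)=\sum_{i:\,w_i=a}F(w_1\cdots w_{i-1})$$
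has degree at most $d+1$. This is because $S_a$ sends $\binom{\cdot}{z}$ to $\binom{\cdot}{za}$.

**Amplification.** For $s\ge1$, let
$$P_s(t)=\sum_{i=s}^{2s-1}\binom{2s-1}{i}t^i(1-t)^{2s-1-i}.$$
This polynomial has degree at most $2s-1$. In $\mathbb Z[t]$, it is divisible by $t^s$, and $1-P_s(t)$ is divisible by $(1-t)^s$. So for integers $t,q$ and $b\in\{0,1\}$,
$$t\equiv b\pmod q\quad\Longrightarrow\quad P_s(t)\equiv b\pmod{q^s}.$$

*Proof of Proposition 5.* Let $\widehat w$ be the word over $G_0\times A$ whose $i$th letter is $(i-1\bmod p,\ w_i)$. Put $d=\Lambda(2\Lambda)^J$.

**Step 1: $\widehat x\sim_d\widehat y$.** Let $s=d\Lambda$. For $0\le\alpha<p$, the function
$$\theta_\alpha(w)=P_s\big(1-(|w|-\alpha)^{p-1}\big)$$
has degree at most $2sp-1$. By Fermat's little theorem, it is congruent modulo $p^s$ to the indicator of $|w|\equiv\alpha\pmod p$.

If $F(w)\equiv\binom{\widehat w}{z}\pmod{p^s}$ for all $w$, then
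$$S_a(\theta_\alpha F)(w)\equiv\binom{\widehat w}{z\,(\alpha,a)}\pmod{p^s}.$$
By induction on $|z|$, the function $w\mapsto\binom{\widehat w}{z}$ is therefore congruent modulo $p^s$ to a function of degree at most $2sp|z|$.

For $|z|\le d$, this degree is at most $2p\Lambda d^2\le k$. Hence $\binom{\widehat x}{z}\equiv\binom{\widehat y}{z}\pmod{p^s}$. Both numbers lie in $[0,n^d]$ and $n^d<p^s$, so they are equal.

**Step 2: edge counts have low degree.** In this step, degrees refer to functions of $\widehat w$. Let $X$ be the set of all prefixes of $x$ and $y$, so that $|X|\le2n+1<2^\Lambda$. We prove the following by induction on $j$.

> For every $j$-edge $e$ and every $s\ge1$, the function $c_e$ agrees modulo $2^s$ on $X$ with a function of degree at most $s(2\Lambda)^j$.

For $j=0$, we have $c_e(w)=\binom{\widehat w}{e}$.

Let $j\ge1$ and $e=(g,a)$. The element $g$ consists of a residue $\alpha\in G_0$ and a bit $g_{e'}$ for each edge $e'$ of level below $j$. We have $\pi_j(w)=g$ exactly when $|w|\equiv\alpha\pmod p$ and
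$$c_{e'}(w)\equiv g_{e'}\pmod2\quad\text{for every edge $e'$ of level below $j$.}\tag{1}$$

Choose independent, uniformly random subsets $R_1,\dots,R_\Lambda$ of these edges, and consider
$$\prod_{h=1}^{\Lambda}\Big(1-\sum_{e'\in R_h}\big(c_{e'}(w)-g_{e'}\big)\Big).$$
If $w$ satisfies (1), the product is odd. Otherwise it is odd with probability $2^{-\Lambda}$. Since $|X|<2^\Lambda$, we can fix the subsets so that, on $X$, the product is odd exactly when (1) holds.

Replace each $c_{e'}$ by the function given by the induction hypothesis with $s=1$. We obtain a function $\chi$ of degree at most $\Lambda(2\Lambda)^{j-1}$ which, on $X$, is congruent modulo $2$ to the indicator of (1). As $X$ is closed under taking prefixes,
$$c_e\equiv S_{(\alpha,a)}\big(P_s(\chi)\big)\pmod{2^s}\quad\text{on }X.$$
The right side has degree at most $(2s-1)\Lambda(2\Lambda)^{j-1}+1\le s(2\Lambda)^j$. This completes the induction.

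Finally, take $j=J$ and $s=\Lambda$. The resulting function has degree at most $d$, so Step 1 gives $c_e(x)\equiv c_e(y)\pmod{2^\Lambda}$. Both counts lie in $[0,n]$, so they are equal. ∎

## 4. Loops are rare in power-free words

Fix integers $E,L\ge2$ and $Q\ge1$. In this section, $p$ is chosen uniformly from the first $Q$ primes. An integer $d\in[1,n]$ has at most $\log_2n$ prime factors, so
$$\Pr(p\mid d)\le\Lambda/Q.\tag{2}$$

A position of $w$ is *covered by a $j$-loop in $w$* if it lies in an occurrence of a factor of $w$ that is a $j$-loop. Let $\varepsilon_r$ be the maximum of
$$\Pr\big(\text{position $i$ is covered by a $2r$-loop in $w$}\big)$$
over all $E$-free words $w$ with $|w|\le\min(L^r,n)$ and all positions $i$ of $w$. Here $w$ and $i$ are fixed before $p$ is chosen. Loops have length at least $2$, so $\varepsilon_0=0$.

Put
$$\beta=2\cdot10^4\,EL^4\Lambda^2/Q.$$

**Proposition 6.** For every $r\ge0$, we have $\varepsilon_r\le\beta\,(100\Lambda^2)^r$.

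Power-freeness enters only through the next lemma.

**Lemma 7.** Let $u$ be an $E$-free word of length $m$, and let $0<g\le m$ be real. There are at most $8E(m/g)^2$ integers $d\ge1$ such that some word of length at least $g$ has two occurrences in $u$ at distance $d$.

*Proof.* Put $q=\lceil g/2\rceil$. Starting from the left, mark off $\lfloor m/q\rfloor$ consecutive pieces of $u$ of length $q$. A factor of length at least $g$ has length at least $2q-1$, so it contains a piece. Each $d$ in question is therefore the distance from a piece to another occurrence of the same word of length $q$.

Two occurrences of a word of length $q$ are more than $q/E$ apart. Otherwise that word would have a period at most $q/E$, and would contain an $E$th power. So each piece has at most $1+Em/q\le2Em/q$ occurrences. The number of distances is at most $2E(m/q)^2\le8E(m/g)^2$. ∎

The main step shows that, unless many short loops are present, a long loop forces a long repeated factor at a distance divisible by $p$.

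**Lemma 8.** Let $u$ be an $E$-free word of length $m\le\min(L^{r+1},n)$. The probability that some factor of $u$ of length at least $m/4$ is a $(2r+2)$-loop is at most
$$96\Lambda\varepsilon_r+\beta/\Lambda.$$

*Proof.* If $m<48L^2$, then $p$ must divide one of fewer than $48L^2$ possible loop lengths, and (2) gives the bound. Assume $m\ge48L^2$, and put $j=2r$.

Cut $u$ into at most $L$ consecutive *blocks*, each of length at most $L^r$. For a position $i$, define its *tail* $t_i$ to be the factor running from $i$ to the end of its block. Define its *state* to be
$$\gamma_i=\pi_{j+1}(u_1\cdots u_{i-1}).$$

**Heavy and light words.** Let $\nu(v)$ be the number of positions $i$ for which $v$ is a prefix of $t_i$. Suppose $a$ is a letter and $\nu(va)>0$. Call $va$ *heavy* if $\nu(va)>\nu(v)/2$, and *light* otherwise.

Every word has at most one heavy extension by a letter. Every tail has at most $\log_2m\le\Lambda$ light prefixes, because $\nu$ starts at $m$, never increases, and drops by a factor of at least $2$ at each light prefix.

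If $\nu(v)>0$, extend $v$ by successive heavy extensions for as long as possible, and write the result as $v\,h(v)$. The word $h(v)$ is a factor of a block, possibly empty. Blocks, tails, light prefixes and the words $h(v)$ do not depend on $p$.

**Bad positions.** Call a position $i$ *bad* if one of the following holds, and *good* otherwise.

- **(B1)** Position $i$ or position $i-1$ is covered by a $j$-loop in its own block.
- **(B2)** For some light prefix $va$ of $t_i$, position $i+|v|$ is covered by a $j$-loop in its own block.
- **(B3)** For some light prefix $va$ of $t_i$, some prefix of $h(v)$ is a $j$-loop.

This is a union of at most $2+2\Lambda\le4\Lambda$ events. Each says that a fixed position of a fixed $E$-free word of length at most $\min(L^r,n)$ is covered by a $j$-loop. Hence $\Pr(i\text{ is bad})\le4\Lambda\varepsilon_r$. By Markov's inequality,
$$\Pr(\text{more than $m/24$ positions are bad})\le96\Lambda\varepsilon_r.\tag{3}$$

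**Claim A.** Let $i,i'$ be good positions, and let $v,v'$ be prefixes of $t_i,t_{i'}$ respectively. If $\pi_{j+1}(v)=\pi_{j+1}(v')$, then one of $v,v'$ is a prefix of the other.

Suppose not, and write $v=zav_1$ and $v'=zbv_2$ with distinct letters $a,b$. Cancelling $\pi_{j+1}(z)$ and applying Lemma 4(b), we find that $av_1$ or $bv_2$ has a prefix $\ell$ that is a $j$-loop. By symmetry, assume it is $av_1$.

Since (B2) fails for $i$, the word $z\ell'$ is heavy for every nonempty prefix $\ell'$ of $\ell$. Thus $\ell$ is a prefix of $h(z)$. Also $za$ is heavy, so $zb$ is a light prefix of $t_{i'}$. Then (B3) holds for $i'$, a contradiction. This proves Claim A.

A *match* is a pair $(i,i')$ of good positions with $i<i'$ and $\gamma_i=\gamma_{i'}$.

**Claim B.** Let $(i,i')$ and $(l,l')$ be matches. Suppose that $i<l$ lie in a common block and that $i'\ne l'$ lie in a common block. Then $i'<l'$.

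Suppose instead that $l'<i'$. Put $v=u_i\cdots u_{l-1}$ and $v'=u_{l'}\cdots u_{i'-1}$. Then
$$\pi_{j+1}(vv')=\gamma_i^{-1}\gamma_l\,\gamma_{l'}^{-1}\gamma_{i'}=1.$$
By Lemma 4(c), a prefix of $v$ or a suffix of $v'$ is a $j$-loop. So (B1) holds for $i$ or for $i'$, a contradiction. This proves Claim B.

**Finding a repeated factor.** Suppose that at most $m/24$ positions are bad, and that $u$ contains a $(j+2)$-loop of length at least $m/4$.

Group the positions of this loop by their state. By Lemma 4(a), each group has size at least $2$. A group of size $c\ge2$ contains $\lfloor c/2\rfloor\ge c/3$ disjoint pairs. This gives at least $m/12$ disjoint pairs of positions with equal states. After discarding the pairs that contain a bad position, at least $m/24$ disjoint matches remain.

There are at most $L^2$ ordered pairs of blocks. So for some blocks $B,B'$, possibly equal, there are disjoint matches
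$$(i_1,i_1'),\dots,(i_T,i_T')\in B\times B',\qquad T\ge\frac{m}{24L^2}\ge2.$$
Order them so that $i_1<\dots<i_T$. Claim B gives $i_1'<\dots<i_T'$. The words
$$v=u_{i_1}\cdots u_{i_T-1},\qquad v'=u_{i_1'}\cdots u_{i_T'-1}$$
have the same image under $\pi_{j+1}$, and each has length at least $T-1\ge m/(48L^2)$.

By Claim A, the shorter of them occurs at both $i_1$ and $i_1'$. Moreover $p$ divides $i_1'-i_1$, because these two positions have the same state.

By Lemma 7 with $g=m/(48L^2)$, the distance $i_1'-i_1$ belongs to a set of at most
$$8\cdot48^2\,EL^4\le2\cdot10^4\,EL^4$$
integers in $[1,n]$. This set does not depend on $p$. By (2), the probability that $p$ divides one of its members is at most $\beta/\Lambda$. Adding (3) proves the lemma. ∎

*Proof of Proposition 6.* Fix an $E$-free word $w$ with $|w|\le\min(L^{r+1},n)$, and a position $i$ of $w$. For each
$$M\in\{1,2,4,\dots,2^{\lceil\log_2n\rceil}\},$$
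let $u^{(M)}$ be the factor of $w$ formed by the positions at distance less than $M$ from $i$. There are at most $\Lambda$ values of $M$, and $|u^{(M)}|<2M$.

A loop covering $i$ has length in $(M/2,M]$ for one of these values. It then lies in $u^{(M)}$ and has length at least $|u^{(M)}|/4$. Lemma 8 and a union bound give
$$\varepsilon_{r+1}\le96\Lambda^2\varepsilon_r+\beta.$$
Since $\varepsilon_0=0$, the proposition follows by induction. ∎

## 5. Proof of Theorem 1

Since $\kappa(x)\le n$, we may assume that $n$ is large and that $E\le n$. Put $\Phi=\sqrt{\log n\,\log\log n}$, and choose
$$r=\left\lceil\sqrt{\frac{\log n}{\log\log n}}\right\rceil,\qquad L=\lceil n^{1/r}\rceil,\qquad Q=4\cdot10^4\,EL^4\Lambda^2(100\Lambda^2)^r.$$
Then $L^r\ge n$, and Proposition 6 gives $\varepsilon_r\le1/2$.

Both $\log L$ and $r\log\Lambda$ are $O(\Phi)$. So $Q\le E\exp(O(\Phi))$ and $\log Q=O(\log n)$. By Chebyshev's estimate, the $Q$th prime $p_Q$ is $O(Q\log Q)$. Therefore
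$$k:=p_Q(2\Lambda)^{4r+3}\le E\exp(O(\Phi)),$$
with absolute implied constants.

Suppose that $x$ is $E$-free, $|x|\le n$, and $x\sim_k y$ for some $y\ne x$. The two words have the same length. A common first letter can be cancelled from $\sim_k$, by induction on subword length in the identity
$$\binom{aw}{bz}=\binom{w}{bz}+[a=b]\binom wz .$$
A suffix of an $E$-free word is $E$-free. So we may assume that $x$ begins with $a$ and $y$ begins with $b\ne a$.

Since $\varepsilon_r<1$, there is a prime $p\le p_Q$ for which no prefix of $x$ is a $2r$-loop. For this prime, consider the $2r$-edge $e=(1,b)$.

Position $1$ of $y$ uses $e$. Position $1$ of $x$ does not, because $a\ne b$. No later position of $x$ uses $e$, because no nonempty prefix of $x$ has image $1$. Hence $c_e(x)=0<c_e(y)$.

This contradicts Proposition 5 with $J=2r$. Thus $\kappa(x)\le k$. ∎

## 6. Proof of Theorem 2

We use Brandenburg's theorem [3]: there are constants $c>0$ and $\rho>1$ such that, for every $m$, there are at least $c\rho^m$ cube-free binary words of length $m$.

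A *template* of length $N\ge25$ is a word $0001\,z\,1$, where $z$ is a cube-free binary word of length $N-5$.

**Lemma 9.** Let $T,T'$ be distinct templates of length $N$. The morphism $\sigma:0\mapsto T,\ 1\mapsto T'$ sends $4$-free words to $4$-free words.

*Proof.* In $\sigma(w)$, the factor $000$ occurs only at the beginnings of templates, and $0000$ does not occur. Suppose that $\sigma(w)$ contains $u^4$, and put $d=|u|\ge1$.

First suppose that $u^4$ contains $000$. Then $d\ge3$, since otherwise $u^4$ would consist of zeros. So $u^4$ contains two occurrences of $000$ at distance $d$, which gives $N\mid d$. Choose an index $i$ at which $T$ and $T'$ differ. The occurrence of $u^4$ contains $4d/N$ positions of $\sigma(w)$ congruent to $i$ modulo $N$. The letters at these positions determine $4d/N$ consecutive letters of $w$, which therefore have period $d/N$. Hence $w$ contains a fourth power.

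Now suppose that $u^4$ avoids $000$. Then it is a factor of $001\,z\,100$, where $z$ is cube-free and $|z|\ge20$. The part of $u^4$ inside $z$ has length less than $3d$. So $4d-6<3d$, and $d\le5$. Thus $|u^4|\le20$, and $u^4$ overhangs at most one end of $z$. This gives $4d-3<3d$, so $d\le2$.

It follows that $u^4$ either contains $1111$ or is an alternating word of length $8$. The word $1111$ can overhang $z$ by at most one letter, and the alternating word by at most two. In both cases $z$ contains a cube, which is impossible. ∎

Write $T(u,v)$ for the image of $T$ under $0\mapsto u$, $1\mapsto v$.

**Lemma 10.** There is an integer $C_0$ such that, for every $k\ge0$, there are distinct templates $T,T'$ of length $N=C_0(k+1)^3$ satisfying
$$u\sim_k v\quad\Longrightarrow\quad T(u,v)\sim_{2k+1}T'(u,v).$$

*Proof.* Associate with a template $T$ the power sums
$$\sum_{i:\,T_i=1}i^s,\qquad 0\le s\le k.$$
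There are at most $(N^{k+1}+1)^{k+1}$ possible lists of sums, and at least $c\rho^{N-5}$ templates. If $C_0$ is large enough, two distinct templates $T,T'$ have the same list.

Work in the ring of noncommutative polynomials $\mathbb Z\langle X_0,X_1\rangle$, modulo monomials of degree greater than $2k+1$. Put $M(w)=\prod_i(1+X_{w_i})$. Its coefficients are the numbers $\binom wz$ with $|z|\le2k+1$.

Write $M(u)=U$ and $M(v)=U+\Delta$. If $u\sim_k v$, every monomial of $\Delta$ has degree at least $k+1$. So every product containing two factors $\Delta$ vanishes, and
$$M(T(u,v))=U^N+\sum_{i:\,T_i=1}U^{i-1}\Delta\,U^{N-i}.$$
Since $U-1$ has no constant term,
$$U^{i-1}\Delta\,U^{N-i}=\sum_{s+t\le k}\binom{i-1}{s}\binom{N-i}{t}(U-1)^s\Delta\,(U-1)^t .$$
This is a polynomial in $i$ of degree at most $k$. Hence $M(T(u,v))$ depends on $T$ only through its power sums, and it equals $M(T'(u,v))$. ∎

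*Proof of Theorem 2.* Let $T_r,T_r'$ be given by Lemma 10 for $k=2^r-1$, and let $\sigma_r$ be the corresponding morphism. Define
$$x_0=0,\quad y_0=1,\qquad x_{r+1}=T_r(x_r,y_r),\quad y_{r+1}=T_r'(x_r,y_r).$$
By induction, $x_r\sim_{2^r-1}y_r$.

The words $x_r$ and $y_r$ are the images of $0$ and $1$ under $\sigma_0\circ\dots\circ\sigma_{r-1}$. Each $\sigma_i$ is injective, so they are distinct. They are $4$-free by Lemma 9. Their common length is
$$\prod_{i<r}C_0\,8^i=\exp(O(r^2)).$$
Finally, $x_r$ is a prefix of $x_{r+1}$, and $y_r$ is a factor of $x_{r+1}$. The limit of the words $x_r$ is the required infinite word. ∎

Since $\kappa(x_r)\ge2^r$, we obtain $f_E(n)\ge\exp(\Omega(\sqrt{\log n}))$ for $E\ge4$. Together with Theorem 1, this proves Corollary 3.

## 7. Consequences

For an infinite word $\mathbf w$, let $\mathsf p_{\mathbf w}(n)$ be its number of factors of length $n$. Its $k$-binomial complexity $\mathsf b^{(k)}_{\mathbf w}(n)$ is the number of $\sim_k$-classes among these factors. The relation between the two functions is a main topic of [12].

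**Corollary 11.** There are absolute constants $c,C'>0$ with the following properties.

**(a)** If $\mathbf w$ is $E$-free and $k\ge E^2$, then
$$\mathsf b^{(k)}_{\mathbf w}(n)=\mathsf p_{\mathbf w}(n)\qquad\text{for all }n\le\exp\!\Big(c\,\frac{(\log k)^2}{\log\log k}\Big).$$

**(b)** There is an infinite $4$-free binary word for which, for every $k\ge2$, this equality fails at some $n\le\exp(C'(\log k)^2)$.

*Proof.* (a) Suppose that two distinct factors of length $n$ are $k$-binomially equivalent. Then $n>k\ge4$. Theorem 1 and $E\le\sqrt k$ give
$$(\log k)^2<4C^2\log n\,\log\log n.$$
Either $\log n\ge(\log k)^2$, or $\log\log n\le2\log\log k$. In both cases $\log n>c(\log k)^2/\log\log k$ for a small absolute constant $c$.

(b) Apply Theorem 2 with $r=\lceil\log_2(k+1)\rceil$. ∎

Theorem 1 also applies to every word after a slight random perturbation.

**Corollary 12.** Take any binary word of length $n\ge3$, and flip each letter independently with probability $\eta\in(0,1/2]$. With probability at least $1-1/n$, the resulting word $x$ satisfies
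$$\kappa(x)\le\eta^{-1}\exp\big(O(\sqrt{\log n\,\log\log n})\big).$$

*Proof.* Fix a starting position and a period. Once the first period is revealed, an $E$th power prescribes at least $E-1$ further letters. So it occurs with probability at most $(1-\eta)^{E-1}$. There are at most $n^2$ choices of position and period. For $E=1+\lceil3\eta^{-1}\ln n\rceil$, the word $x$ is therefore $E$-free with probability at least $1-1/n$. Now apply Theorem 1. ∎

It remains open whether $f(n)=n^{o(1)}$. Proposition 6 does not extend to all words, since $u^{2^jp}$ is a $j$-loop for every nonempty word $u$. By Theorem 1, any pair of words witnessing $f(n)\ge n^\delta$ must contain powers of exponent at least $n^{\delta-o(1)}$ in both words.
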